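\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bS}{\mathbf S}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bz}{\mathbf z}
\newcommand{\bv}{\mathbf v}
\newcommand{\bSig}{{\boldsymbol\Sigma}}
\newcommand{\um}{\underline{m}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

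\title{On the Weighted Resolvent CLT for Large-Dimensional\\
Sample Covariance Matrices: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(\bS_n\) be a \(p\times p\) sample covariance matrix with population
covariance \(\bSig\), where \(p\) is proportional to the sample size. Li, Li
and Wang proved that the weighted resolvent traces
\[
 m_n^g(z)=p^{-1}\tr\{(\bS_n-zI)^{-1}g(\bSig)\},
\]
after centering and scaling, converge jointly to Gaussian analytic
processes. We give a short proof of their theorem, with the same
assumptions and the same conclusion, that uses no earlier central limit
theorem or bias expansion for random matrices. We pass from the
deterministic equivalent to the resolvent by inserting the observations one
at a time. Along this path a log determinant telescopes, and a single
scalar equation, \(\phi'=\phi^2\), gives both the mean and the covariance.
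Tightness, including at real points, follows from a Gronwall bound and
subharmonicity. The proof needs no truncation of the entries and no
spectral cutoff.
\end{abstract}

\textbf{Keywords:} Sample covariance matrix, weighted spectral statistics,
central limit theorem, martingale interpolation, random analytic functions

\textbf{Mathematics Subject Classification (2020):} 60B20, 60F05, 62H10

\section{Introduction}

When the dimension \(p\) and the sample size \(n\) are of the same order,
the eigenvalues of a sample covariance matrix \(\bS_n\) follow the
Marchenko--Pastur (MP) law \citep{MP67,S95}, and the linear spectral
statistics (LSS) \(\tr\varphi(\bS_n)\) obey the central limit theorem (CLT)
of \citet{BS04}. Estimation losses and prediction risks also depend on the
position of the sample eigenvectors relative to those of the population
covariance \(\bSig\). They lead to the statistics
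\[
 T_n(\varphi,g)=p^{-1}\tr\{\varphi(\bS_n)g(\bSig)\}.
\]
For analytic \(\varphi\), these are contour integrals of
\(m_n^g(z)=p^{-1}\tr\{(\bS_n-zI)^{-1}g(\bSig)\}\).

\citet{LP11} found the first-order limit of \(m_n^g\). Rates for traces
containing one or two resolvents are given by \citet{SD26}. Gaussian
fluctuations of \(\tr\{\varphi(\bS_n)B_n\}\) were obtained by
\citet{BMP07} for \(B_n\) of rank one, and by \citet{HYH24} for general
rank. \citet{LLW26} then proved a joint functional CLT for the processes
\(m_n^g\) with several weights. They write \(m_n^g\) as the derivative of a
perturbed log determinant. The Gaussian limit is taken from the joint LSS
theorem of \citet{LLY18} and the mean from \citet{HYH24}. Tightness is
proved in a supplement, using local resolvent bounds and smooth cutoffs.
Each of the two imported results is itself an extension of the theorem of
\citet{BS04}, whose usual proof requires a truncation of the entries and
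separate analyses of the covariance, the bias and tightness; see also
\citet{NY16}.

This paper proves the theorem of \citet{LLW26} directly. The classical
facts about the MP law and the extreme eigenvalues that are needed to state
the theorem are its only input from random matrix theory. Beyond these we
use a moment bound for quadratic forms, Burkholder's inequality and the
martingale CLT.

The deterministic equivalent of \((\bS_n-zI)^{-1}\) has the form
\((b\bSig-zI)^{-1}\) for a scalar \(b\). We divide \(b\bSig\) into \(n\)
equal parts and replace them, one at a time, by the rank-one terms of
\(\bS_n\). Three observations then give the theorem. First, the change of a
suitably normalized log determinant in one step is a centered quadratic form
plus second-order terms. Its mean and its covariance can therefore be read
off from the same conditional variances. Second, these conditional variances
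are traces of products of two resolvents, and along the path such a trace
follows the Euler scheme for \(\phi'=\phi^2\). Third, the crude bound
\(\exp(C|\im z|^{-c})\) that Gronwall's lemma gives for the second moment of
the centered process already implies tightness, even across the real axis.
No approximate MP equation has to be solved, and no tail estimate for the
extreme eigenvalues is needed.

Several ingredients come from earlier work. The closest is \citet{CM24},
who add observations one at a time while lowering the coefficient of
\(\bSig\), and use the resulting approximate martingale to obtain first-order
approximations in ridge regression. Martingales along characteristics
\citep{vSW19} are a continuous-time analogue. We keep from \citet{LLW26} the
idea of differentiating a log determinant. For martingale CLTs for
regularized log determinants, see \citet{HLN08}. Tightness of random
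analytic functions is deduced from area integrals by \citet{Sh12}. The
inequality for subharmonic functions that we use is of the type found by
Hardy and Littlewood and by \citet{FS72}, and we apply it in the spirit of
\citet{D57}. Our contribution is to carry the interpolation to the order of
the fluctuations and to combine these tools into a complete proof.

Section~\ref{sec:main} gives the assumptions and the theorem.
Section~\ref{sec:proofs} derives the theorem from four lemmas and then
proves the lemmas.

\section{Main Results}\label{sec:main}

\subsection{Preliminaries}

Let \(\bZ=(\bz_1,\ldots,\bz_n)\) be a \(p\times n\) matrix and let
\(\bS_n=n^{-1}\bSig^{1/2}\bZ\bZ^*\bSig^{1/2}\). The assumptions are those of
\citet{LLW26}.
\begin{itemize}[leftmargin=1.2cm]
\item[($H_1$)] The entries of \(\bZ\) are real and i.i.d., with a fixed law
satisfying \(\E z_{11}=0\), \(\E z_{11}^2=1\), \(\E z_{11}^4=3\) and
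\(\E|z_{11}|^{4+\delta}<\infty\) for some \(\delta>0\).
\item[($H_2$)] \(\bSig\) is a nonrandom real symmetric matrix with
eigenvalues in a fixed interval \([h_1,h_2]\subset(0,\infty)\). Their
empirical distribution \(H_p\) tends weakly to \(H\).
\item[($H_3$)] \(y_n=p/n\to y\in(0,\infty)\).
\item[($H_4$)] Every weight \(g:[h_1,h_2]\to\mathbb R\) is fixed, bounded,
and continuous outside a finite set of \(H\)-measure zero.
\end{itemize}
We quote three classical facts, from \citet{S95}, \citet{BY93} and
\citet{SC95} respectively; see also \citet[Chapters 4--6]{BSbook}.

\begin{lemma}\label{lem:classical}
Assume \((H_1)\)--\((H_3)\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item The spectral distribution of \(\bS_n\) has a nonrandom limit
\(F_{y,H}\). For \(z\in\mathbb C^+\), the Stieltjes transform \(\um(z)\) of
the probability measure \((1-y)\delta_0+yF_{y,H}\) is the only solution in
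\(\mathbb C^+\) of
\begin{equation}\label{eq:MP}
 z=-\frac1{\um}+y\int\frac{t}{1+t\um}\,dH(t).
\end{equation}
\item The largest eigenvalue of \(n^{-1}\bZ\bZ^*\) tends to
\((1+\sqrt y)^2\) in probability. If \(y\ne1\), the \(\min(p,n)\)-th largest
tends to \((1-\sqrt y)^2\) in probability.
\item If \(x\ne0\) is real and outside the support of \(F_{y,H}\), then
\(\um(x)\ne0\) and \(-1/\um(x)\) is outside the support of \(H\).
\end{enumerate}
\end{lemma}

Fix \(U>h_2(1+\sqrt y)^2\) and, when \(y\ne1\), fix
\(L\in(0,h_1(1-\sqrt y)^2)\). Let \(\mathcal K\) be \([L,U]\), \([0,U]\) or
\(\{0\}\cup[L,U]\) according as \(y<1\), \(y=1\) or \(y>1\). Put
\(\Omega=\mathbb C\setminus\mathcal K\), and write \(\mathcal H(\Omega)\)
for the analytic functions on \(\Omega\) under locally uniform convergence.
By (ii), the event \(E_n=\{\operatorname{spec}(\bS_n)\subset\mathcal K\}\)
has probability tending to one. Moreover \(F_{y,H}\) is supported in
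\([h_1(1-\sqrt y)^2,h_2(1+\sqrt y)^2]\), apart from an atom at zero when
\(y>1\).

The statements about \(F_{y,H}\) and \(\um\) hold for every pair \((y,H)\),
and hence for \((y_n,H_p)\). Let \(\um_{0,n}\) be the transform that belongs
to this pair, and set
\[
 m_{0,n}^g(z)=-\frac1z\int\frac{g(t)}{1+t\um_{0,n}(z)}\,dH_p(t),\qquad
 M_n^g(z)=p\{m_n^g(z)-m_{0,n}^g(z)\}.
\]
We consider only \(n\) so large that \(F_{y_n,H_p}\) is supported in
\(\mathcal K\). Then \(m_{0,n}^g\) is analytic on \(\Omega\) by (iii). (The
origin lies in \(\Omega\) only if \(y<1\), and it is then a removable
singularity, because \(z\um_{0,n}(z)\to y_n-1\ne0\) as \(z\to0\).) Let
\(M_{n,\loc}^g\in\mathcal H(\Omega)\) be equal to \(M_n^g\) on \(E_n\) and to
zero otherwise.

\subsection{Joint central limit theorems}

The limit is described by the functions
\begin{gather*}
 q(z,t)=\frac{t\um(z)}{1+t\um(z)},\qquad
 D(z_1,z_2)=1-y\int q(z_1,t)q(z_2,t)\,dH(t),\\
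 d_g(z)=y\um'(z)\int\frac{tg(t)}{\{1+t\um(z)\}^2}\,dH(t),\qquad
 w_g(z,t)=\frac{t\{\um(z)g(t)-d_g(z)\}}{z\{1+t\um(z)\}^2}.
\end{gather*}
The derivative of \eqref{eq:MP} and, for nonreal \(z\), its imaginary part
give
\begin{equation}\label{eq:D}
 D(z,z)=\frac{\um(z)^2}{\um'(z)},\qquad
 1-y\int|q(z,t)|^2\,dH(t)=\frac{|\um(z)|^2\im z}{\im\um(z)}>0.
\end{equation}
The inequality \(y\int|q|^2dH<1\) also holds at real \(z\in\Omega\). For
\(z\ne0\) this follows from the first identity, and for \(z=0\) we have
\(q=1\) and \(y<1\). By the Cauchy--Schwarz inequality, \(D\) has no zero in
\(\Omega^2\). Hence the following functions are analytic on \(\Omega\) and
\(\Omega^2\), once the removable singularities at the origin are filled in:
\begin{align}
 \mu_g(z)&=-\frac{y\int q(z,t)w_g(z,t)\,dH(t)}{D(z,z)}
 =\int\frac{y\um'(z)\{d_g(z)-\um(z)g(t)\}t^2}
           {z\um(z)\{1+t\um(z)\}^3}\,dH(t),\label{eq:mean}\\
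 \Gamma_{g,h}(z_1,z_2)
 &=\frac{2y\int w_g(z_1,t)w_h(z_2,t)\,dH(t)}{D(z_1,z_2)}\notag\\
 &\quad+\frac{2y^2\int w_g(z_1,t)q(z_2,t)\,dH(t)
              \int q(z_1,t)w_h(z_2,t)\,dH(t)}{D(z_1,z_2)^2}.
 \label{eq:cov}
\end{align}
The two forms of \(\mu_g\) agree by \eqref{eq:D}. The next statement is
Theorem~2.3 of \citet{LLW26}.

\begin{thm}[Weighted resolvent CLT]\label{thm:main}
Let \((H_1)\)--\((H_4)\) hold and let \(g_1,\ldots,g_r\) be weights. Then
\[
 (M_{n,\loc}^{g_1},\ldots,M_{n,\loc}^{g_r})\ \Rightarrow\
 (M^{g_1},\ldots,M^{g_r})\quad\text{in }\mathcal H(\Omega)^r.
\]
The limit is jointly Gaussian. For \(g,h\in\{g_1,\ldots,g_r\}\) and
\(z,z_1,z_2\in\Omega\),
\[
 \E M^g(z)=\mu_g(z),\qquad
 \E\bigl[\{M^g(z_1)-\mu_g(z_1)\}\{M^h(z_2)-\mu_h(z_2)\}\bigr]
 =\Gamma_{g,h}(z_1,z_2).
\]
If the second factor is conjugated, the expectation is
\(\Gamma_{g,h}(z_1,\overline{z_2})\). For every compact
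\(\mathcal C\subset\Omega\), in particular for a finite union of contours,
the convergence also holds in \(C(\mathcal C;\mathbb C)^r\).
\end{thm}

Now let \(\mathcal C\subset\Omega\) consist of finitely many positively
oriented, piecewise smooth Jordan curves whose interiors are disjoint and
cover \(\mathcal K\). Put
\(\Theta_n(\varphi,g)=-(2\pi i)^{-1}\oint_{\mathcal C}
\varphi(z)m_{0,n}^g(z)\,dz\).

\begin{col}[Weighted spectral statistics]\label{col:lss}
Let \(\varphi_1,\ldots,\varphi_r\) be analytic in a neighborhood of
\(\mathcal C\) and its interior, and define \(T_n(\varphi_a,g_a)\) in any
measurable way on \(E_n^c\). Under \((H_1)\)--\((H_4)\), the vector
\((p\{T_n(\varphi_a,g_a)-\Theta_n(\varphi_a,g_a)\})_{a=1}^r\) has a Gaussian
limit, with means and bilinear covariances
\[
 -\frac1{2\pi i}\oint_{\mathcal C}\varphi_a(z)\mu_{g_a}(z)\,dz,\qquad
 \frac1{(2\pi i)^2}\oint_{\mathcal C}\oint_{\mathcal C}
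 \varphi_a(z_1)\varphi_b(z_2)\Gamma_{g_a,g_b}(z_1,z_2)\,dz_1\,dz_2.
\]
\end{col}

\begin{remark}
For \(g_a\equiv1\), Corollary~\ref{col:lss} is the real case of the CLT of
\citet{BS04} under \((H_1)\)--\((H_3)\), so that result is reproved here.
\citet{LLW26} apply the corollary to prediction risk and covariance
shrinkage. Their proof also gives an auxiliary bound on
\(\E\sup|M_{n,\loc}^g|^2\) over compact subsets of \(\Omega\). That bound is
not part of Theorem~\ref{thm:main}, and we neither use nor prove it.
\end{remark}

\section{Proofs}\label{sec:proofs}

For a \(p\times p\) matrix \(B\), write \(\av B=n^{-1}\tr B\) and let
\(\|B\|\) be the operator norm. Logarithms are principal. The symbols
\(O_1\) and \(o_1\) refer to the norm of \(L^1(\mathbb P)\). Let \(\E_k\) be
the conditional expectation given
\(\mathcal F_k=\sigma(\bz_1,\ldots,\bz_k)\), and put
\[
 \xi_k(B)=n^{-1}\bz_k^*B\bz_k-\av B,\qquad
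 \nu=2+\tfrac12\min(\delta,2)\in(2,3].
\]
If \(B\) and \(\wt B\) are bounded \(\mathcal F_{k-1}\)-measurable complex
matrices and \(\wt B=\wt B^{\mathsf T}\), then
\begin{equation}\label{eq:quad}
 \begin{gathered}
 \E_{k-1}\xi_k(B)=0,\qquad
 \E_{k-1}\xi_k(B)\xi_k(\wt B)=\frac2n\av{B\wt B},\\
 \E_{k-1}|\xi_k(B)|^\gamma\le C\|B\|^\gamma n^{-\gamma/2}
 \qquad(2\le\gamma\le\nu).
 \end{gathered}
\end{equation}
The identities follow by expansion, using \(\E z_{11}^4=3\). The inequality
follows from \citet[Lemma B.26]{BSbook}.

We use two standard facts about martingale differences \(X_k\)
\citep[Theorem 2.10 and Corollary 3.1]{HH80}. For \(1<\gamma\le2\),
Burkholder's inequality gives
\(\E|\sum X_k|^\gamma\le C_\gamma\sum\E|X_k|^\gamma\). For a real triangular
array with \(\sum\E_{k-1}X_k^2\to\sigma^2\) in \(L^1\), where \(\sigma\ge0\)
is constant, and with \(\sum\E|X_k|^\nu\to0\), the martingale CLT gives
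\(\sum X_k\Rightarrow N(0,\sigma^2)\).

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{The interpolation.}
We take the deterministic equivalent as the free parameter, so that no
perturbed MP equation will have to be solved. For a nonrandom invertible
complex matrix \(Q=Q^{\mathsf T}\), set
\begin{equation}\label{eq:bA}
 b=1-\av Q,\qquad A=b(Q^{-1}-I).
\end{equation}
For \(\kappa\ge1\), call \(Q\) \emph{\(\kappa\)-regular} if \(|b|\le\kappa\)
and there is a complex number \(\omega\) with \(|\omega|=1\) and
\begin{equation}\label{eq:regular}
 \re\omega\ge\frac1\kappa,\qquad \re(\omega b)\ge\frac1\kappa,\qquad
 \re(\omega\,\bv^*A\bv)\ge\frac{\bv^*\bv}\kappa\quad(\bv\in\mathbb C^p).
\end{equation}
For such a matrix and \(0\le j\le k\le n\), define
\[
 N_{j,k}=A+\Bigl(1-\frac kn\Bigr)bI+\frac1n\sum_{i\le j}\bz_i\bz_i^*,
 \qquad Q_k=bN_{k,k}^{-1},\qquad P_k=bN_{k-1,k}^{-1}\quad(k\ge1).
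\]
The last inequality in \eqref{eq:regular} remains true with \(N_{j,k}\) in
place of \(A\). So the inverses exist, and \(\|Q_k\|,\|P_k\|\le\kappa^2\).
These matrices are symmetric, \(P_k\) is \(\mathcal F_{k-1}\)-measurable,
and \(Q_0=bN_{0,0}^{-1}=Q\). Put
\[
 e_k=\av{P_k-Q},\qquad \eps_k=\xi_k(P_k)+e_k,\qquad J_k=P_k-Q_k.
\]
With \(N=N_{k-1,k}\) and \(\bv=N^{-1}\bz_k\), we have
\begin{equation}\label{eq:eps}
 1+\eps_k=b(1+n^{-1}\bz_k^*N^{-1}\bz_k)
 =(\omega b)\cdot\overline{\omega(1+n^{-1}\bv^*N\bv)}.
\end{equation}
Both factors on the right have real part at least \(1/\kappa\). Therefore
\(|1+\eps_k|\ge\kappa^{-2}\) and \(1+\eps_k\notin(-\infty,0]\). The
resolvent identity and the Sherman--Morrison formula give
\begin{equation}\label{eq:step}
 P_k-Q_{k-1}=n^{-1}P_kQ_{k-1},\qquad
 (1+\eps_k)J_k=n^{-1}P_k\bz_k\bz_k^*P_k.
\end{equation}
For \(n>2\kappa^2\), define
\begin{equation}\label{eq:Y}
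 Y(Q)=\sum_{k=1}^n\bigl\{\log(1+\eps_k)-\tr\log(I+P_k/n)+\av Q\bigr\}.
\end{equation}
The ratios of \(\det N_{k,k}\) and \(\det N_{k-1,k-1}\) to
\(\det N_{k-1,k}\) are \((1+\eps_k)/b\) and \(\det(I+P_k/n)\). The product
over \(k\) telescopes, and
\begin{equation}\label{eq:det}
 e^{Y(Q)}=\frac{\det(A+n^{-1}\bZ\bZ^*)}{\det(A+bI)}\,b^ne^{n(1-b)}.
\end{equation}

The proof rests on the next four lemmas, which are proved in
Sections~\ref{sec:one}--\ref{sec:sub}. In Lemmas~\ref{lem:two}
and~\ref{lem:log}, \(\kappa\) is fixed and the errors are uniform over all
matrices that satisfy the hypotheses.

\begin{lemma}\label{lem:one}
If \(Q\) is \(\kappa\)-regular and \(B\) is nonrandom, then
\[
 \max_{k\le n}\E|\tr B(Q_k-Q)|^2\le\|B\|^2\exp(C\kappa^c).
\]
Here \(c\ge1\) is an absolute constant, and \(C\) depends only on
\(\sup_ny_n\) and the law of \(z_{11}\).
\end{lemma}

\begin{lemma}\label{lem:two}
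Let \(Q\) and \(\wt Q\) be \(\kappa\)-regular, with
\(|\av{Q\wt Q}|\le1-1/\kappa\). Mark the quantities built from \(\wt Q\) by
a tilde. Then
\[
 \sum_{k=1}^n\E_{k-1}\xi_k(P_k)\xi_k(\wt P_k)
 =-2\log(1-\av{Q\wt Q})+o_1(1).
\]
\end{lemma}

\begin{lemma}\label{lem:log}
If \(Q\) is \(\kappa\)-regular and \(|\av{Q^2}|\le1-1/\kappa\), then
\[
 Y(Q)=\sum_{k=1}^n\xi_k(P_k)+\frac12\log(1-\av{Q^2})+o_1(1).
\]
\end{lemma}

\begin{lemma}\label{lem:sub}
Let \(f\ge0\) be continuous on a closed disc \(\mathbb D\) and subharmonic
in its interior. For \(0<\alpha<1\) and \(z\in\mathbb D\),
\[
 \operatorname{dist}(z,\partial\mathbb D)^2f(z)^\alpha
 \le\frac{4^{1/\alpha}}\pi\int_{\mathbb D}f^\alpha,
\]
where the integral is with respect to area.
\end{lemma}

\paragraph{Tightness.}
For nonreal \(z\) and a weight \(g\), take
\begin{equation}\label{eq:choice}
 u=\um_{0,n}(z),\qquad Q=u\bSig(I+u\bSig)^{-1},\qquad
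 G=\bSig^{-1}g(\bSig).
\end{equation}
Equation~\eqref{eq:MP} for \((y_n,H_p)\) says that \(zu=\av Q-1\). Hence
\(b=-zu\) and \(A=-z\bSig^{-1}\), and
\begin{equation}\label{eq:M}
 M_n^g(z)=\tr G\{(A+n^{-1}\bZ\bZ^*)^{-1}-(A+bI)^{-1}\}
 =b^{-1}\tr G(Q_n-Q).
\end{equation}
To check regularity, write \(-z=|z|e^{2i\theta}\) with \(|\theta|<\pi/2\),
and take \(\omega=e^{-i\theta}\). Then
\[
 \re(-\omega z)=|z|\re\omega=|z|\cos\theta\ge|\im z|/2.
\]
Since \(u\) is the Stieltjes transform of a probability measure
\(\underline F_n\) on \([0,U]\), we have \(|b|\le|z|/|\im z|\) and
\[
 \re(\omega b)
 =\re\int\frac{\omega(|z|^2-\lambda z)}{|\lambda-z|^2}
   \,d\underline F_n(\lambda)
 =|z|\cos\theta\int\frac{|z|+\lambda}{|\lambda-z|^2}
   \,d\underline F_n(\lambda)
 \ge\frac{|\im z|}{2(|z|+U)}.
\]
As \(h_2<U\), the matrix \(Q\) is \(\kappa\)-regular with
\(\kappa=2(|z|+U)/|\im z|\).

Let \(\mathbb D\subset\Omega\) be a closed disc, which may meet the real
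axis. The function \(f_n=\log^+|M_{n,\loc}^g|\) is continuous and
subharmonic on \(\Omega\). For nonreal \(z\in\mathbb D\), Jensen's
inequality, \eqref{eq:M}, the bound \(|b|^{-1}\le\kappa\) and
Lemma~\ref{lem:one} give
\[
 \E f_n(z)\le\tfrac12\log\{1+\E|M_n^g(z)|^2\}\le C|\im z|^{-c},
\]
with \(C\) independent of \(n\) and \(z\). Take \(\alpha=1/(2c)\). By
Fubini's theorem and Jensen's inequality,
\[
 \sup_n\E\int_{\mathbb D}f_n^\alpha
 \le C\int_{\mathbb D}|\im z|^{-1/2}<\infty.
\]
By Lemma~\ref{lem:sub}, the supremum of \(|M_{n,\loc}^g|\) over the
concentric disc of half the radius is bounded in probability. Cover
\(\Omega\) by the interiors of countably many such smaller discs
\(\mathbb D_j\). Given \(\eta>0\), choose \(C_j\) with
\(\sup_n\mathbb P(\sup_{\mathbb D_j}|M_{n,\loc}^g|>C_j)\le2^{-j}\eta\). By
Montel's theorem, the analytic functions bounded by \(C_j\) on each
\(\mathbb D_j\) form a compact set. So each coordinate is tight in
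\(\mathcal H(\Omega)\), and the vector is tight in \(\mathcal H(\Omega)^r\).

\paragraph{Convergence at nonreal points.}
Fix a nonreal \(z\) and a weight \(g\), and keep the choice
\eqref{eq:choice}. The sequence \(u\) is bounded, and
\(\im u/\im z\ge(|z|+U)^{-2}\). Every limit point solves \eqref{eq:MP}, so
\(u\to\um(z)\). In particular \(1-\av{Q^2}\to D(z,z)\ne0\). Define
\[
 d=\frac{\av{Q^2G}}{1-\av{Q^2}},\qquad
 V=\frac{d\,Q(I-Q)-Q^2G}{b}
  =z^{-1}\bSig\{ug(\bSig)-d\,I\}(I+u\bSig)^{-2}.
\]
By \((H_2)\), \((H_4)\) and \eqref{eq:D}, \(d\to d_g(z)\). Thus \(Q\) and
\(V\) are functions of \(\bSig\) that converge uniformly on \([h_1,h_2]\) to
\(q(z,\cdot)\) and \(w_g(z,\cdot)\). The normalized trace \(\av{\cdot}\) of
a product of such matrices tends to \(y\) times the \(H\)-integral of the
product of their limits.

Replace \(Q\) by \(Q+sV\) in \eqref{eq:bA}--\eqref{eq:det}, and let a dot
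denote \(\partial_s\) at \(s=0\). The definitions of \(d\) and \(V\) give
\[
 \dot b=-\av V=\frac{d(1-\av Q)}b=d,\qquad
 \dot A=d\,(Q^{-1}-I)-bQ^{-2}V=G.
\]
The norms of \(Q\), \(Q^{-1}\) and \(V\) are bounded in \(n\), so \(b\),
\(A\) and \(\av{QQ^*}\) change by \(O(|s|)\) for small \(s\). Also
\(\lim\av{QQ^*}<1\) by \eqref{eq:D}. Hence there are fixed \(\rho>0\) and
\(\kappa\) such that, for large \(n\) and complex \(|s|\le2\rho\),
\begin{equation}\label{eq:perturbed}
 Q+sV\text{ is \(\kappa\)-regular},\qquad
 \av{(Q+sV)(Q+sV)^*}\le1-1/\kappa.
\end{equation}
The function \(Y(Q+sV)\) is analytic for \(|s|<2\rho\). Take the logarithmic
derivative of \eqref{eq:det}. The coefficient of \(\dot b\) is
\(-b^{-1}\tr Q+n/b-n=0\), and the remaining terms are those in
\eqref{eq:M}. Thus
\[
 M_n^g(z)=\dot Y.
\]

Now fix finitely many pairs \((z,g)\), with \((\bar z,g)\) included whenever
\((z,g)\) is, and choose \(\rho\) and \(\kappa\) common to all of them. By
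\eqref{eq:perturbed} and the Cauchy--Schwarz inequality,
Lemmas~\ref{lem:two} and~\ref{lem:log} apply to all the perturbed matrices,
uniformly in the perturbations. Their conclusions may be differentiated,
because Cauchy's formula gives
\(\E|\dot F|\le\rho^{-1}\sup_{|s|=\rho}\E|F(s)|\) for a random analytic
function \(F\). Put \(\zeta_k=\xi_k(\dot P_k)\). Lemma~\ref{lem:log} gives
\[
 M_n^g(z)=\sum_{k=1}^n\zeta_k-\frac{\av{QV}}{1-\av{Q^2}}+o_1(1)
 =\sum_{k=1}^n\zeta_k+\mu_g(z)+o_1(1).
\]
For two pairs \((z,g)\) and \((\tilde z,h)\), apply Lemma~\ref{lem:two} to
\(Q+sV\) and \(\wt Q+\tilde s\wt V\), and differentiate once in each
variable. This gives
\[
 \sum_{k=1}^n\E_{k-1}\zeta_k\tilde\zeta_k
 =\frac{2\av{V\wt V}}{1-\av{Q\wt Q}}
 +\frac{2\av{V\wt Q}\av{Q\wt V}}{(1-\av{Q\wt Q})^2}+o_1(1)
 =\Gamma_{g,h}(z,\tilde z)+o_1(1).
\]
The \(\zeta_k\) are martingale differences. Since
\(\|\dot P_k\|\le\kappa^2/\rho\), \eqref{eq:quad} gives
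\(\sum\E|\zeta_k|^\nu=O(n^{1-\nu/2})\to0\). Replacing \(z\) by \(\bar z\)
conjugates \(\zeta_k\), so the last display also gives the limiting
conditional covariances of all real and imaginary parts. By the martingale
CLT and the Cram\'er--Wold device, the variables \(M_n^g(z)\) converge
jointly to a Gaussian vector with means \eqref{eq:mean} and covariances
\eqref{eq:cov}. Because \(\mathbb P(E_n)\to1\), the localized variables have
the same limit.

\paragraph{Conclusion.}
A law on \(\mathcal H(\Omega)^r\) is determined by its finite-dimensional
distributions at nonreal points. Tightness therefore gives convergence of
the whole sequence. The values of the limit at real points are almost sure
limits of its values at nonreal points. Limits of Gaussian vectors are
Gaussian, with converging means and covariances, and \(\mu_g\) and
\(\Gamma_{g,h}\) are continuous. So the description of the limit holds on
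all of \(\Omega\). The formula with a conjugate follows from
\(\overline{M^h(z)}=M^h(\bar z)\). Finally, restriction to a compact set is
a continuous map.
\qed

\subsection{Proof of Corollary~\ref{col:lss}}

On \(E_n\), the \(a\)-th coordinate equals
\(-(2\pi i)^{-1}\oint_{\mathcal C}\varphi_a(z)M_{n,\loc}^{g_a}(z)\,dz\) by
Cauchy's formula. This is a continuous linear functional of
\(M_{n,\loc}^{g_a}\), and \(\mathbb P(E_n)\to1\). The claim follows from
Theorem~\ref{thm:main}.
\qed

\subsection{Proof of Lemma~\ref{lem:one}}\label{sec:one}

In this proof, \(\lesssim\) hides a factor \(C\kappa^c\) of the kind in the
statement. Let \(B\) be \(\mathcal F_{k-1}\)-measurable with \(\|B\|\le1\),
and put \(\Delta_k=Q_k-Q_{k-1}\). By the first identity in \eqref{eq:step},
\[
 |\tr B\Delta_k-X|\lesssim n^{-1},\qquad\text{where}\quad
 X=\av{P_kBP_k}-\tr BJ_k.
\]
By the second identity,
\begin{equation}\label{eq:X}
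 X=\eps_k\tr BJ_k-\xi_k(P_kBP_k).
\end{equation}
The rank of \(J_k\) is at most one, so \(|\tr BJ_k|\le\|J_k\|\le2\kappa^2\).
Hence, by \eqref{eq:quad},
\[
 \E_{k-1}|X|^2+\E_{k-1}|\eps_k|^2\lesssim n^{-1}+|e_k|^2.
\]
Substituting \(\tr BJ_k=\av{P_kBP_k}-X\) in \eqref{eq:X} gives
\(\E_{k-1}X=e_k\av{P_kBP_k}-\E_{k-1}(\eps_kX)\). Since \(|e_k|\lesssim1\),
we obtain
\begin{equation}\label{eq:increment}
 \E_{k-1}|\tr B\Delta_k|^2\lesssim n^{-1}+|e_k|^2,\qquad
 |\E_{k-1}\tr B\Delta_k|\lesssim n^{-1}+|e_k|.
\end{equation}

Write \(R_k(B)=\tr B(Q_k-Q)\) and \(v_k=1+\sup_B\E|R_k(B)|^2\), where the
supremum is over nonrandom \(B\) with \(\|B\|\le1\). By \eqref{eq:step},
\(|e_k|\lesssim n^{-1}\{1+|R_{k-1}(I)|\}\). Using \(|e_k|\lesssim1\) again,
we see that both right sides in \eqref{eq:increment} satisfy the same bound.
Expanding the square of \(|R_{k-1}(B)+\tr B\Delta_k|\) gives
\[
 \E|R_k(B)|^2-\E|R_{k-1}(B)|^2
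 \lesssim\frac1n\E\bigl[\{1+|R_{k-1}(B)|\}\{1+|R_{k-1}(I)|\}\bigr]
 \lesssim\frac{v_{k-1}}n.
\]
Thus \(v_k\le(1+C\kappa^c/n)v_{k-1}\). Since \(v_0=1\), we get
\(v_k\le\exp(C\kappa^c)\) for all \(k\le n\).
\qed

\medskip
For fixed \(\kappa\), the proof also shows that
\begin{equation}\label{eq:small}
 \E|e_k|^2=O(n^{-2}),\qquad \E|\eps_k|^2=O(n^{-1}),\qquad
 \E|\tr B\Delta_k|^2=O(n^{-1}),
\end{equation}
uniformly in \(k\) and in \(\mathcal F_{k-1}\)-measurable \(B\) with
\(\|B\|\le1\).

\subsection{Proof of Lemma~\ref{lem:two}}

Put \(\phi_k=\av{Q_k\wt Q_k}\) and \(a=\phi_0=\av{Q\wt Q}\). Then
\[
 n(\phi_k-\phi_{k-1})
 =\tr\wt Q_{k-1}\Delta_k+\tr Q_{k-1}\wt\Delta_k+\tr\Delta_k\wt\Delta_k.
\]
The first two terms are \(O_1(n^{-1/2})\) by \eqref{eq:small}. The third is
\(\tr J_k\wt J_k+O(n^{-1})\), because \(\|\Delta_k+J_k\|=O(n^{-1})\) and
\(J_k\) has bounded trace norm, and likewise with tildes. By
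\eqref{eq:step} and the symmetry of \(P_k\) and \(\wt P_k\),
\[
 (1+\eps_k)(1+\tilde\eps_k)\tr J_k\wt J_k
 =(n^{-1}\bz_k^*P_k\wt P_k\bz_k)^2
 =\{\phi_{k-1}+\xi_k(P_k\wt P_k)+O(n^{-1})\}^2.
\]
Both \(\tr J_k\wt J_k\) and \(\phi_{k-1}\) are bounded by constants. So
\eqref{eq:quad} and \eqref{eq:small} give
\[
 \phi_k-\phi_{k-1}=n^{-1}\phi_{k-1}^2+O_1(n^{-3/2}).
\]
The numbers \(a_k=a/(1-ka/n)\) are bounded by \(\kappa\), and they satisfy
the same recursion because \(a_k-a_{k-1}=a_ka_{k-1}/n\). Subtracting,
\[
 \E|\phi_k-a_k|\le(1+C/n)\,\E|\phi_{k-1}-a_{k-1}|+Cn^{-3/2}.
\]
As \(\phi_0=a_0\), we have \(\phi_k=a_k+O_1(n^{-1/2})\) uniformly in \(k\).
By \eqref{eq:quad}, the sum in the lemma is
\[
 \frac2n\sum_{k=1}^n\av{P_k\wt P_k}
 =\frac2n\sum_{k=1}^n\phi_{k-1}+O(n^{-1})
 =2\int_0^1\frac{a\,dx}{1-xa}+O_1(n^{-1/2}).
\]
The integral equals \(-\log(1-a)\).
\qed

\subsection{Proof of Lemma~\ref{lem:log}}

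Write \(\xi_k=\xi_k(P_k)\). We have
\(|\log(1+\eps_k)-\eps_k+\eps_k^2/2|\le C|\eps_k|^\nu\). For
\(|\eps_k|\le1/2\) this follows from Taylor's formula and \(\nu\le3\). For
\(|\eps_k|>1/2\) it follows from \(|1+\eps_k|\ge\kappa^{-2}\) and \(\nu>2\).
Also, by \eqref{eq:quad},
\[
 \tr\log(I+P_k/n)=\av{P_k}-\frac{\av{P_k^2}}{2n}+O(n^{-2})
 =\av Q+e_k-\frac14\E_{k-1}\xi_k^2+O(n^{-2}).
\]
Insert both expansions in \eqref{eq:Y}. The linear terms in \(e_k\) cancel,
and
\[
 Y(Q)=\sum_{k=1}^n\Bigl\{\xi_k-\frac12\eps_k^2+\frac14\E_{k-1}\xi_k^2
       +O(|\eps_k|^\nu+n^{-2})\Bigr\}.
\]
By \eqref{eq:quad}, \eqref{eq:small} and the boundedness of \(e_k\), we have
\(\E|\eps_k|^\nu=O(n^{-\nu/2})\) and
\(\eps_k^2=\xi_k^2+O_1(n^{-3/2})\). Burkholder's inequality gives
\[
 \E\Bigl|\sum_{k=1}^n(\xi_k^2-\E_{k-1}\xi_k^2)\Bigr|^{\nu/2}
 =O(n^{1-\nu/2})\to0.
\]
Hence \(Y(Q)=\sum\xi_k-\frac14\sum\E_{k-1}\xi_k^2+o_1(1)\). Now apply
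Lemma~\ref{lem:two} with \(\wt Q=Q\).
\qed

\subsection{Proof of Lemma~\ref{lem:sub}}\label{sec:sub}

The argument is known; see \citet{P94}. Let
\(\tau(z)=\operatorname{dist}(z,\partial\mathbb D)\), and let \(z_0\)
maximize \(\tau^2f^\alpha\) on \(\mathbb D\). We may assume that the maximum
is positive. On the disc \(\mathbb D_0\) with center \(z_0\) and radius
\(\tau(z_0)/2\), we have \(\tau\ge\tau(z_0)/2\), and therefore
\(f\le4^{1/\alpha}f(z_0)\). By the sub-mean value property,
\[
 \frac{\pi\tau(z_0)^2}4f(z_0)\le\int_{\mathbb D_0}f
 \le\{4^{1/\alpha}f(z_0)\}^{1-\alpha}\int_{\mathbb D}f^\alpha.
\]
Dividing by \(\pi f(z_0)^{1-\alpha}/4\) gives the claim.
\qed

\end{document}
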